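\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bD}{{\bf D}}\newcommand{\bE}{{\bf E}}\newcommand{\bC}{{\bf C}}
\newcommand{\bP}{{\bf P}}\newcommand{\bX}{{\bf X}}\newcommand{\bZ}{{\bf Z}}
\newcommand{\bx}{{\bf x}}\newcommand{\by}{{\bf y}}\newcommand{\ez}{\hat{\bf z}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
{\Large Two-Body Potential from Photon-Photon Coupling, \\ Level Shifts in Hydrogen and Positronium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The energy of two opposite point charges is analysed without a test charge or superposition approximation, for a class of Lagrangians with photon-photon coupling which includes that of Born and Infeld. The potential is proved to be finite, attractive and concave, with the expansion $-1/R-\chi/R^4+8\kappa/(5R^5)+O(R^{-6})$ and explicit coefficients. The shifts of all Schr\"odinger levels of $p-e^-$ and $e^+-e^-$ follow, with errors uniform in the quantum numbers. In Born-Infeld theory every level is lowered, opposite to the test charge result. With Born's parameter free choice of the coupling, all binding energies agree with the Coulomb energies to a relative accuracy of $6.5\cdot10^{-7}/n$. The constant $\alpha_{_{QED}}$ remains an input.

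PACS/ keywords: 03.50.Kk, 11.10.Lm, 36.10.Dr/ Nonlinear electrodynamics. Variational bounds for two point charges. Hydrogen and positronium bound states.
\end{abstract}

A finite theory of electromagnetism should give a potential between two charges which has no singularity, and the Coulomb energies of light atoms should follow from it with a known error. Morsch~\cite{Mo} proposed to reach this aim by a coupling of photons to photons. He reported Coulomb energies of $p-e^-$ and $e^+-e^-$ within 0.5--1\,\%, and a sum of coupling strengths close to $\alpha_{_{QED}}$. However, his wave functions are assumed, the scale is adjusted to measured energies, and the $1/n^2$ law enters through a ``harmonic'' condition on the radii. With the weights needed for the sum, the Coulomb spectrum is retained only up to $n\sim10$. Also, the only mass in his Lagrangian can be absorbed in the fermion field, so that the classical theory contains no length.

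A photon-photon coupling which does contain a length, and makes the energy of a point charge finite, goes back to Born and Infeld~\cite{BI}. Its effect on hydrogen has been studied in two approximations. In the first the electron is a test charge~\cite{HM,AM,DA}, and the binding is weakened. In the second the displacement field is taken as the sum of two Coulomb fields~\cite{CK,FG}. This gives a $1/R^2$ term in the potential and a much larger shift of the other sign. After criticism by Smolyakov~\cite{Sm}, Carley and Kiessling~\cite{CK2} described an accurate treatment of the two charges as an important open problem. Two-charge solutions are known in two dimensions~\cite{Fe}, and approximate ones for a quartic Lagrangian~\cite{BS}.

In this paper the exact two-charge energy is enclosed between upper and lower bounds, which agree through order $R^{-5}$, and the level shifts are derived from it. As in refs.~\cite{HM,CK}, the field is static and classical and the particles obey the Schr\"odinger equation. Spin and radiative corrections are left out.

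For static electric fields the Lagrangian is taken as
\begin{equation}
{\cal L}=\frac{E_c^2}{4\pi}\,L(|\nabla\phi|/E_c)-\rho\,\phi\ ,\qquad L(E)=\tfrac12E^2+\kappa E^4+O(E^6)\ ,
\end{equation}
with $\kappa>0$, $\hbar=c=1$ and $e^2=\alpha$. Lengths are measured in units of $a=(e/E_c)^{1/2}$ and energies in units of $e^2/a$. The function $L(E)=\sup_D[ED-h(D)]$ is specified by the energy density $h(D)=\frac12D^2-\kappa D^4+O(D^6)$, for which three conditions are assumed: \\
1. $h$ is a smooth function of $D^2\ge0$, with $h''>0$ and $D|h'''|\le{\rm const}\cdot h''$. \\
2. $\sigma=Dh''/h'$ does not increase with $D$. \\
3. The field $E_0(r)=h'(r^{-2})$ of one charge is integrable over $0<r<\infty$.

Since $\sigma(0)=1$, one has $h'\le D$, $h\le D^2/2$ and $h(tD)\le t^2h(D)$ for $t\ge1$. The conditions hold for Born-Infeld theory,
\[
L=1-\sqrt{1-E^2}\ ,\quad h=\sqrt{1+D^2}-1\ ,\quad \sigma=\frac1{1+D^2}\ ,\quad E_0=\frac1{\sqrt{1+r^4}}\ ,\quad\kappa=\frac18\ .
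\]
They hold also for the quartic Lagrangian $L=\frac12E^2+\kappa E^4$, for which $\sigma=(1+4\kappa E^2)/(1+12\kappa E^2)$ and $E_0\sim r^{-2/3}$ at small $r$.

One charge at the origin has the fields $\bD_0=\bx/r^3$ and $\bE_0=-\nabla\phi_0$, with $\phi_0(r)=\int_r^\infty E_0$. Three constants are needed,
\begin{equation}
K=\phi_0(0)\ ,\quad M=\int_0^\infty h(r^{-2})\,r^2dr=\frac23K\ ,\quad
\chi=\frac32\int_0^\infty\Big(\frac1{E_0(r)}-r^2\Big)dr>0\ .
\label{const}
\end{equation}
Here $M$ is the self-energy, and $M=2K/3$ follows by partial integration. In Born-Infeld theory $\chi=3M/2=K=\Gamma(1/4)^2/(4\sqrt\pi)=1.85407\ldots$, which is the polarizability of one charge found by Chru\'sci\'nski and Kijowski~\cite{ChK}.

For charges $+1$ at the origin and $-1$ at $\by=R\ez$ the energy is given by the variational principle~\cite{Ki,BDP}
\begin{equation}
U(R)=\sup_\phi\Big\{\phi(0)-\phi(\by)-\frac1{4\pi}\int L(|\nabla\phi|)\,d^3x\Big\}\ ,
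\label{U}
\end{equation}
where $\phi$ is continuous, vanishes at infinity and has $\nabla\phi\in L^2$. No regularity of a maximizer will be assumed. The potential is $V=U-2M$, and its deviation from Coulomb's law is $W=V+1/R$. The {\bf first result} is that $V$ is concave and strictly increasing, with
\begin{equation}
V(0^+)=-2M\ ,\qquad |W(R)|\le 1/R\ ,
\label{glob}
\end{equation}
\begin{equation}
V(R)=-\frac1R-\frac{\chi}{R^4}+\frac{8\kappa}{5R^5}+O(R^{-6})\qquad(R\to\infty)\ .
\label{main}
\end{equation}
A test charge would feel $-\phi_0=-1/R+4\kappa/(5R^5)+\ldots$, and weak field expansions likewise give $R^{-5}$ corrections~\cite{GH}. The larger $R^{-4}$ term is proportional to $a^3$, so it is absent from any power series in the coupling $a^4$.

The derivation starts with a reflection argument, a classical version of that used by Bachas~\cite{Ba} for the quark potential. Let $d=R/2$, let $\Omega$ be the half space $z<d$ and $\Pi$ its boundary. The functional in eq.~(\ref{U}) is concave, so it does not decrease if $\phi$ is replaced by its odd part with respect to $\Pi$. Therefore
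\begin{equation}
U(R)=2\sup_{\phi|_\Pi=0}\Big\{\phi(0)-\frac1{4\pi}\int_\Omega L(\bE)\Big\}
=\frac1{2\pi}\sup_{\phi|_\Pi=0}\int_\Omega[\bD_0\cdot\bE-L(\bE)]\ ,
\label{half}
\end{equation}
with $\bE=-\nabla\phi$ and $L(\bE)=L(|\bE|)$. Extension of $\phi$ by zero shows that $U$ does not decrease with $R$. Two trial functions for distances $d_1$ and $d_2$ can be joined along $\Pi$, one of them reflected and reversed in sign. This gives $2U(d_1+d_2)\ge U(2d_1)+U(2d_2)$, so $U$ is concave.

Upper bounds come from the complementary energy principle. Let $\bX$ be free of divergence in $\Omega\setminus\{0\}$, with $|\bX|\le{\rm const}/r^2$ and no flux through small spheres around the origin. Then $\int_\Omega\bX\cdot\bE=0$, because $\phi$ is continuous and vanishes on $\Pi$ and at infinity. Young's inequality $\bD\cdot\bE-L(\bE)\le h(\bD)$ gives
\begin{equation}
2\pi U\le\int_\Omega h(\bD_0+\bX)\ .
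\label{young}
\end{equation}
For $\bX=0$ this yields $V<0$. Next take the Coulomb field of the second charge, $\bX=\bC=\nabla w$, where $w=1/s$ and $s=|\bx-\by|$. In $\Omega$ the integrand is at most $4h(\bD_0)$, and it tends to zero for $R\to0$. Hence $U(0^+)=0$. Further, the trial function $\max(\phi_0-\phi_0(d),0)$ in eq.~(\ref{half}) gives $V\ge-2\int_d^\infty h(r^{-2})\,r^2dr\ge-2/R$. This proves eq.~(\ref{glob}). A negative concave function which tends to zero is strictly increasing.

For sharper bounds we introduce the Taylor remainders
\[
B_+(\bX)=h(\bD_0+\bX)-h(\bD_0)-\bE_0\cdot\bX\ ,\quad
B_-(\bX)=L(\bE_0+\bX)-L(\bE_0)-\bD_0\cdot\bX\ .
\]
With $\phi=\phi_0-v$, where $v=\phi_0$ on $\Pi$, eqs.~(\ref{half}) and (\ref{young}) become
\begin{equation}
-\int_\Omega B_-(\nabla v)\ \le\ 2\pi V+\int_{z>d}h(\bD_0)\ \le\ -\int_\Pi\phi_0X_z+\int_\Omega B_+(\bX)\ .
\label{raw}
\end{equation}
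The Coulomb part is separated by means of
\begin{equation}
\int_{z>d}r^{-k}=\int_\Omega s^{-k}=\frac{2\pi d^{3-k}}{(k-2)(k-3)}\ ,\qquad
\int_\Pi r^{-k}C_z=\frac{2\pi d^{-k}}{k+1}\ .
\label{elem}
\end{equation}
Put $\delta=1/r-\phi_0=4\kappa/(5r^5)+O(r^{-9})$. We write $\bX=\bC+\bP$, where $\bP$ has compact support in $\Omega$, and $v=w+p$, where $p=-\delta$ on $\Pi$. Then $\int_\Omega\bC\cdot\bP=0$ and $\int_\Omega\bC\cdot\nabla p=-\int_\Pi\delta\,C_z$. This leads to
\begin{equation}
-\frac1{2\pi}\int_\Omega I_-\ \le\ W-\tau\ \le\ \frac1{2\pi}\int_\Omega I_+\ ,\qquad
I_\pm=B_\pm(\bC+\bZ_\pm)-\tfrac12\bC^2-\bC\cdot\bZ_\pm\ ,
\label{two}
\end{equation}
with $\bZ_+=\bP$, $\bZ_-=\nabla p$ and
\begin{equation}
\tau=\frac1{2\pi}\int_{z>d}[\tfrac12\bD_0^2-h(\bD_0)]+\frac1{2\pi}\int_\Pi\delta\,C_z=\frac{16\kappa}{3R^5}+O(R^{-9})\ .
\label{tau}
\end{equation}

The trial fields are built from the linear response of one charge to a uniform field, studied for Born-Infeld theory in ref.~\cite{ChK}. The Hessian $A$ of $h$ at $\bD_0$ has the radial eigenvalue $h''=-r^3E_0'/2$ and the tangential eigenvalue $r^2E_0$. The Hessian of $L$ at $\bE_0$ is $A^{-1}$. Define
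\begin{equation}
S=\int_0^r\frac{dr'}{E_0(r')}\ ,\quad f=\frac32(r-E_0S)\ ,\quad g=\frac{3S}{r^3}\ ,\quad
u=f\,\frac zr\ ,\quad \bP_0=\tfrac12\nabla\times(g\,\ez\times\bx)\ .
\end{equation}
The radial and tangential parts of $\bP_0$ are those of $\ez$, multiplied by $g$ and by $g+rg'/2=f/(r^3E_0)$. For $\nabla u$ the factors are $f'=-\frac32E_0'S$ and $f/r$. Hence $A\bP_0=\nabla u$. For large $r$ one has $S=r^3/3+2\chi/3+O(1/r)$, and so
\begin{equation}
f/r=1-\chi/r^3+O(r^{-4})\ ,\qquad g=1+2\chi/r^3+O(r^{-4})\ .
\label{fg}
\end{equation}
These expansions may be differentiated. For all $r$ one has $S\le r/E_0$, which gives $0\le f'\le3\sigma$, with $\sigma$ taken at $D=r^{-2}$. By condition 2 also $f/r\le3\sigma$. Thus
\begin{equation}
|\nabla u|\le3\sigma\ ,\qquad |\bP_0|\lesssim r^{-2}\qquad(r\le1)\ .
\label{core}
\end{equation}
The sign $\lesssim$ omits a constant which depends only on $h$.

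Let $F=R^{-2}$ and $q=w-w(0)-Fz$. Let $\theta(r)$ fall smoothly from 1 to 0 between $R/4$ and $R/3$, with $|\theta'|\lesssim1/R$, and let $\zeta(r)$ do so between 1 and 2. For large $R$ we choose
\begin{equation}
\bP=\tfrac12F\,\nabla\times[\theta\,(g-1)\,\ez\times\bx]\ ,\qquad
p=F\theta\,(u-z)-\zeta q-(1-\theta)\,\delta\ .
\end{equation}
For $r\ge1$ in $\Omega$ these satisfy $|\bZ_\pm|\lesssim Fr^{-3}$, while $|\bC|\lesssim\min(F,r^{-2})$. For $r\le R/4$
\begin{equation}
\bC=F\ez+R^{-3}\bC^1+O(r^2R^{-4})\ ,\qquad \bZ_\pm=F\bZ^0_\pm+R^{-3}\bZ^1_\pm+O(R^{-4})\ .
\label{par}
\end{equation}
Here $\bZ^0_+=\bP_0-\ez$ and $\bZ^0_-=\nabla u-\ez$ are even functions of $\bx$, $\bC^1$ is linear in $\bx$, and $\bZ^1_\pm$ is odd and bounded. The last two terms of $\bZ_\pm$ come from $\zeta q$ only and vanish for $r\ge2$.

Consider first the core $r\le1$. The third derivatives of a radial function $k(|\bX|)$ are $\lesssim|k'''|+|k''|/X+|k'|/X^2$. By conditions 1 and 2, $h'$ and $h''$ change only by bounded factors for $D$ between $D_0/2$ and $2D_0$. In this range the third derivatives of $h$ are $\lesssim r^4E_0$. Since $|\bC+\bP|\lesssim Fr^{-2}$, $B_+$ differs from its quadratic part by $O(F^3E_0/r^2)$.

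The corresponding values $E=h'(D)$ cover an interval around $E_0$ of half width $\gtrsim\sigma E_0$. There $L'''=-h'''/h''^3$, and the third derivatives of $L$ are $\lesssim D_0/(\sigma E_0)^2$. In the core $\nabla v=F\nabla u$ and $E_0\ge E_0(1)$. By eq.~(\ref{core}) the trial field stays in this interval, and $B_-$ differs from its quadratic part by $O(F^3/r^2)$. Both errors integrate to $O(R^{-6})$.

When eq.~(\ref{par}) is inserted in the quadratic parts, the terms of order $R^{-5}$ are odd and integrate to zero. This yields
\begin{equation}
\int_{r<1}I_\pm=F^2\int_{r<1}I^0_\pm+O(R^{-6})\ ,\qquad I^0_\pm=\tfrac12\bP_0\cdot\nabla u-\tfrac12-\ez\cdot\bZ^0_\pm\ .
\label{in}
\end{equation}
By Gauss' theorem the means of $\bP_0\cdot\nabla u$, $\ez\cdot\bP_0$ and $\ez\cdot\nabla u$ over the ball of radius $r$ are $fg/r$, $g$ and $f/r$. With eq.~(\ref{fg}) it follows that
\begin{equation}
\int_{{\mathbb R}^3}I^0_\pm=\mp2\pi\chi\ .
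\label{pol}
\end{equation}

Outside the core we use the Taylor remainder of the quartic term,
\[
Q(\bX)=Q_2(\bX)+4\bX^2\,\bD_0\cdot\bX+\bX^4\ ,\qquad Q_2(\bX)=2\bD_0^2\bX^2+4(\bD_0\cdot\bX)^2\ .
\]
For $\bX=\bC+\bZ_\pm$ one has $B_\pm=\frac12\bX^2\mp\kappa Q(\bX)+\bX\cdot N_\pm\bX+O(r^{-6}|\bX|^3)$, where the matrices $N_\pm=O(r^{-8})$ are even and independent of $R$. Therefore
\[
I_\pm\pm\kappa Q(\bC)=\tfrac12\bZ_\pm^2\mp\kappa[Q_2(\bX)-Q_2(\bC)]+\bX\cdot N_\pm\bX+O(F^3r^{-5})\ .
\]
The three explicit terms on the right are $O(F^2r^{-6})$, so the region $r\ge R/4$ contributes $O(R^{-7})$. For $1\le r\le R/4$, by eq.~(\ref{par}), the right side equals $F^2[I^0_\pm\pm\kappa Q_2(\ez)]$, plus an odd term, plus $O(R^{-6}r^{-5})$. The bracket is $O(r^{-6})$, so its integral can be extended to infinity. Together with eqs.~(\ref{in}) and (\ref{pol}) and $\int_{r>1}Q_2(\ez)=40\pi/3$ this gives
\begin{equation}
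\pm\int_\Omega I_\pm=-2\pi\chi F^2-\kappa\Big[\int_{\Omega,\,r>1}Q(\bC)-\frac{40\pi}3F^2\Big]+O(R^{-6})\ .
\label{match}
\end{equation}
Thus the two bounds in eq.~(\ref{two}) {\bf agree} up to $O(R^{-6})$.

Only Coulomb integrals remain. For $Q_2(\bC)$ we scale $R$ to 1, so that $r>1/R$, and invert, $\bx'=\bx/r^2$. Then $s'=|\bx'-\by|=s/r$, and $\Omega$ becomes $s'>1$. The angle at $\bx$ in the triangle $(0,\bx,\by)$ equals the angle at $\by$ in $(0,\by,\bx')$. If $\mu$ is its cosine, $r'^2=1+s'^2-2\mu s'$, and $s'$ runs up to $s_m=R+\mu+O(1/R)$. Hence
\[
\int_{\Omega,\,r>1}Q_2(\bC)=\frac{2\pi}{R^5}\int_{-1}^1d\mu\,(2+4\mu^2)\int_1^{s_m}\Big(1-\frac{2\mu}{s'}+\frac1{s'^2}\Big)ds'=\frac{40\pi}{3R^4}+O(R^{-6})\ .
\]
In the other two terms of $Q$ the core may be included, with an error $O(F^3)$. Using $4\bC^2\bC=\frac45\nabla s^{-5}$ and eq.~(\ref{elem}) one finds
\[
\int_\Omega4\bC^2\,\bD_0\cdot\bC=\frac{2\pi}{R^5}\cdot\frac45\Big(\frac{16}3-2\Big)\ ,\qquad
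\int_\Omega\bC^4=\frac{2\pi}{R^5}\cdot\frac{16}{15}\ .
\]
The bracket in eq.~(\ref{match}) is therefore $2\pi\cdot56/(15R^5)+O(R^{-6})$. With eq.~(\ref{tau}) and $16/3-56/15=8/5$, the expansion (\ref{main}) is proved.

For Born-Infeld theory bounds with explicit constants can be added:
\begin{equation}
R-\frac{R^3}{12}\le U\le R\ ,\qquad W\le-\frac K{3R^4}+\frac5{3R^5}\ ,\qquad W\ge-\frac{40}{R^4}\quad(R\ge4)\ .
\label{expl}
\end{equation}
The first shows a linear rise at small distances. It follows from $|\nabla\phi|\le1$ and from the trial function $\max(d-r,0)$.

For the second take $\bP=0$ in eq.~(\ref{two}). From $D^2/2-h\le D^4/8$ and $\delta\le1/(10r^5)$ one gets $\tau\le2/(3R^5)$. Since $h$ is concave in $D^2$, $I_+\le-\frac12(1-r^2E_0)\,s^{-4}\le0$. The mean of $s^{-4}$ over a sphere of radius $r\le d$ is $(R^2-r^2)^{-2}\ge R^{-4}$. The bound now follows from $\int_0^\infty(1-r^2E_0)\,r^2dr=K/3$, to which $r>d$ contributes at most $1/R$.

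For the third let $k=w-w(0)$, let $\zeta$ fall linearly from 1 to 0 between $r=1$ and 2, and put $\tilde v=w-\zeta k>0$. The function $v=\phi_0(1/\tilde v)$ is allowed in eq.~(\ref{raw}), and $|\nabla v|\le|\nabla\tilde v|$. For $r\le2$ the spherical mean of $k^2$ is $\sum_{l\ge1}r^{2l}R^{-2l-2}/(2l+1)\le4r^2/(9R^4)$. As $k$ is harmonic,
\[
\frac1{4\pi}\int_{r<2}(|\nabla\tilde v|^2-\bC^2)=\frac1{4\pi}\int_{1<r<2}k^2\le\frac{124}{45R^4}\ .
\]
The Hessian of $L$ is at most $(1-E^2)^{-3/2}$. This gives $B_-\le\frac12(1+m)|\nabla\tilde v|^2$, with $m$ as follows. In the core $\nabla\tilde v=0$. For $1\le r\le2$
\[
E_0+|\nabla\tilde v|\le\frac1{\sqrt{1+r^4}}+\frac{r-1}{(4-r)^2}+\frac r{4(4-r)}<0.8\ ,
\]
because the middle expression is convex and is below 0.8 at both ends. Here $m=3.63$ suffices. For $r\ge2$ one has $E_0+|\nabla\tilde v|\le2/r^2\le1/2$, and $m=9/r^4$ suffices. The spherical mean of $s^{-4}$, counted as zero outside $\Omega$, never exceeds its value $16/(9R^4)$ at $r=d$, since for $r>d$ it is the decreasing function $[r^{-2}-(r+R)^{-2}]/(4rR)$. With $\int_{z>d}h(\bD_0)\le\pi/R$, eq.~(\ref{raw}) yields
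\[
-R^4W\le\frac{124}{45}+3.63\Big(\frac{128}{27}+\frac{124}{45}\Big)+8<40\ .
\]

The s-states will depend on the constant $J=\int_0^\infty W R^2dR$, which is finite for all Lagrangians considered. In Born-Infeld theory the first bound in eq.~(\ref{expl}) for $R<2$ and the second for $R>2$ give $J\le149/24-67K/18<-2/3$. Eq.~(\ref{glob}) for $R<4$ and the third bound give $J\ge-8-10$. So
\begin{equation}
-18\le J<-2/3\ ,
\label{J}
\end{equation}
whereas the test charge potential has $J=+1/6$.

Binding energies are now obtained from the Schr\"odinger equation with the reduced mass $\tilde m=m_1m_2/(m_1+m_2)$. From here on $r$ is the separation in units of the Bohr radius $1/(\tilde m\alpha)$, and energies are in units of $\tilde m\alpha^2$. Then
\begin{equation}
H=H_0+W_\lambda\ ,\quad H_0=-\tfrac12\nabla^2-1/r\ ,\quad W_\lambda(r)=\lambda^{-1}W(r/\lambda)\ ,\quad\lambda=a\tilde m\alpha\ .
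\end{equation}
Let $\epsilon_n=-1/(2n^2)$, let $\epsilon_n+\Delta_{nl}$ be the $(n-l)$-th level of angular momentum $l$, and let $\av{\ldots}$ denote the mean in the Coulomb state $\psi_0$ with the same quantum numbers. Since the levels accumulate, an error estimate independent of $n$ is needed. For any radial perturbation $\omega$ with $r^2|\omega|\le1/64$ we show
\begin{equation}
|\Delta_{nl}-\av\omega|\le64\,\av{r^2\omega^2}\ .
\label{pert}
\end{equation}

The proof combines the Birman-Schwinger and Feshbach methods at fixed $l$. For $|t|\le1/16$ the levels of $H_0+t/r^2$ are $-\frac12(n+\nu)^{-2}$, with $\nu=[(l+\frac12)^2+2t]^{1/2}-l-\frac12$ and $|\nu|<1/4$. So $\epsilon_\pm=-\frac12(n\pm\frac14)^{-2}$ are never in the spectrum, and by the min-max principle the perturbed level $\epsilon$ lies between them.

The self-adjoint operators $G(\epsilon_\pm)=r^{-1}(H_0-\epsilon_\pm)^{-1}r^{-1}$ are bounded by Hardy's inequality. As $1+tG(\epsilon_\pm)$ is invertible for all these $t$, their norms are at most 16. The pole term of $\psi_0$ also has norm at most 16, because $\av{r^{-2}}\le2/n^3$ and $|\epsilon_\pm-\epsilon_n|\ge1/(8n^3)$. The rest $G_\perp$ increases with the energy between $\epsilon_-$ and $\epsilon_+$, so $\|G_\perp(\epsilon)\|\le32$.

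The eigenfunction $\psi$ satisfies $(1+G_\perp r^2\omega)\,\psi/r=(\psi_0,\psi)\,\psi_0/r$. The operator on the left has an inverse of norm at most 2, and in particular $(\psi_0,\psi)\ne0$. Inserting $\psi$ in $\Delta_{nl}(\psi_0,\psi)=(\psi_0,\omega\psi)$ gives
\[
\Delta_{nl}=\av\omega-\big(r\omega\psi_0,\ (1+G_\perp r^2\omega)^{-1}G_\perp\,r\omega\psi_0\big)\ ,
\]
which proves eq.~(\ref{pert}). By eqs.~(\ref{glob}) and (\ref{main}), $r^2|W_\lambda|\lesssim\lambda$, so the estimate applies for small $\lambda$. In Born-Infeld theory eq.~(\ref{expl}) gives $r^2|W_\lambda|\le4\lambda$ and $|W|\le64/R^4$.

--------------

These results are now applied to $p-e^-$ and $e^+-e^-$. The {\bf second result} consists of the level shifts (\ref{s}), (\ref{p}) and (\ref{d}), in which the constants of the error terms depend only on $h$, and of the explicit bounds (\ref{sBI}) and (\ref{pBI}). We use the Laguerre inequality $e^{-x/2}|L_k^j(x)|\le L_k^j(0)$ for $x,j\ge0$~\cite{AS}. It says that the radial Coulomb function ${\cal R}_{nl}(r)$, divided by $r^l$, is largest in magnitude at the origin.

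For s-states ${\cal R}_{n0}=2n^{-3/2}\eta(r)$, with $\eta(0)=1$, $|\eta|\le1$ and $(r^2\eta')'=-(2r-r^2/n^2)\eta$. Integration gives $|\eta'|\le1$ for $r\le1$. Hence $0\le1-\eta^2\le\min(1,2r)$, and a second integration gives $\eta^2=1-2r+O(r^2)$ uniformly in $n$. One has
\[
\av{W_\lambda}=\frac{4\lambda^2}{n^3}\int_0^\infty W(R)\,\eta^2(\lambda R)\,R^2dR\ ,\qquad
\av{r^2W_\lambda^2}\le\frac{4\lambda^3}{n^3}\int_0^\infty W^2R^4dR\ .
\]
Splitting the first integral at $R=1/\lambda$ and using eq.~(\ref{main}) yields
\begin{equation}
\Delta_{n0}=\frac{4\lambda^2}{n^3}\Big[J+2\chi\lambda\ln\frac1\lambda+O(\lambda)\Big]\ .
\label{s}
\end{equation}
In Born-Infeld theory with $\lambda\le10^{-4}$ the errors can be made explicit. The first integral differs from $J$ by at most $\lambda\,[128/3+80+80\ln(1/(8\lambda))]<0.07$. The error in eq.~(\ref{pert}) adds at most $64\lambda\,(64/3+25/3)<0.19$. With eq.~(\ref{J}) the relative increase of the binding energy obeys
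\begin{equation}
3\lambda^2/n<\Delta_{n0}/\epsilon_n<150\,\lambda^2/n\ .
\label{sBI}
\end{equation}

States with $l\ge1$ are governed by the tail of the potential. The required mean value is~\cite{BeS}
\[
\av{r^{-4}}=\frac{3n^2-l(l+1)}{2n^5(l+\frac32)(l+1)(l+\frac12)\,l\,(l-\frac12)}\le\frac2{5n^3}\ .
\]
For $l\ge2$ Kramers' relation
\[
(k+1)\,n^{-2}\av{r^k}-(2k+1)\av{r^{k-1}}+\tfrac k4\,[(2l+1)^2-k^2]\av{r^{k-2}}=0
\]
with $k=-3$ and $-4$ gives $\av{r^{-6}}\le\av{r^{-5}}\le\av{r^{-4}}$. For $l=1$ one has $\av{r^{-4}}\ge1/(3n^3)$ and ${\cal R}_{n1}^2\le4r^2/(9n^3)$, the latter to be used for $r<1$. In both cases
\begin{equation}
\av{r^{-4}\min(1,\lambda/r)}\le\tfrac13\lambda\,[7+4\ln(1/\lambda)]\,\av{r^{-4}}\ .
\label{mom}
\end{equation}
From eqs.~(\ref{glob}) and (\ref{main}), $|R^4W+\chi|\lesssim\min(1,1/R)$ and $r^2W_\lambda^2\lesssim\min(\lambda^4r^{-4},\lambda^6r^{-6})$. Also, the remainder in eq.~(\ref{main}) is $\lesssim R^{-6}$ for all $R>0$. Then eq.~(\ref{pert}) leads to
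\begin{align}
\Delta_{n1}&=-\chi\lambda^3\av{r^{-4}}\,[1+O(\lambda\ln(1/\lambda))]\ ,\label{p}\\
\Delta_{nl}&=-\chi\lambda^3\av{r^{-4}}\,[1+O(\lambda^2)]+\tfrac85\kappa\lambda^4\av{r^{-5}}\qquad(l\ge2)\ .\label{d}
\end{align}
For example, the 2p level moves by $-\chi\lambda^3/24$ in leading order.

In Born-Infeld theory with $\lambda\le10^{-4}$ the error in eq.~(\ref{pert}) is below $0.03\av{|W_\lambda|}$. Eqs.~(\ref{glob}) and (\ref{expl}) give $-64\le R^4W\le-K/3+\frac53\min(1,1/R)$, and the factor in eq.~(\ref{mom}) is below 0.0015. Since the functions $t\pm0.03|t|$ increase with $t$, $\Delta_{nl}$ lies between $-66\lambda^3\av{r^{-4}}$ and $-0.59\lambda^3\av{r^{-4}}$. In particular
\begin{equation}
0<\Delta_{nl}/\epsilon_n<53\,\lambda^3/n\qquad(l\ge1)\ .
\label{pBI}
\end{equation}
Thus {\bf every} level lies below its Coulomb value.

Born fixed the length $a$ by equating the self-energy $Me^2/a$ to the electron mass. Then $\lambda=M\alpha^2\tilde m/m_e$, and no parameter is left besides $\alpha$ and the masses. The two systems share the same potential and differ only in $\tilde m$. The resulting bounds are given in table~1.

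\begin{table}[t]
\caption{Bounds (\ref{sBI}) and (\ref{pBI}) on $n\,\Delta_{nl}/\epsilon_n$, valid for all $n$, in Born-Infeld theory with Born's value of $a$ and $\alpha=1/137.036$.}
\begin{center}
\begin{tabular}{c||c|cc|cc}
 & & \multicolumn{2}{c|}{$l=0$} & \multicolumn{2}{c}{$l\ge1$}\\
system & $\lambda$ & lower & upper & lower & upper\\ \hline
$p-e^-$ & $6.58\cdot10^{-5}$ & $1.2\cdot10^{-8}$ & $6.5\cdot10^{-7}$ & 0 & $1.6\cdot10^{-11}$\\
$e^+-e^-$ & $3.29\cdot10^{-5}$ & $3.2\cdot10^{-9}$ & $1.7\cdot10^{-7}$ & 0 & $1.9\cdot10^{-12}$
\end{tabular}
\end{center}
\end{table}

For a comparison with ref.~\cite{CK} one more step is needed, because there the Schr\"odinger equation contains the potential at the electron, $\hat V=-\phi(\by)-K$, in place of $V$. In Born-Infeld theory eq.~(\ref{U}) has a unique maximizer $\phi$~\cite{Ki,BDP}, which is therefore odd with respect to $\Pi$. The trial function $t\phi(\bx/t)$ gives $U(tR)\ge2t\phi(0)-t^3[2\phi(0)-U(R)]$, with equality at $t=1$. Differentiation yields, for almost all $R$,
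\begin{equation}
\hat V=\tfrac14(3V-RV')\ .
\end{equation}
By concavity $V'$ lies between the difference quotients to the right and to the left. The step $R/2$ gives $0\le V'\le8/R^2$, and the step $R^{-3/2}$ in eq.~(\ref{main}) gives $V'=R^{-2}+O(R^{-9/2})$. Hence $|\hat V+1/R|\lesssim\min(R^{-1},R^{-7/2})$. The $1/R^2$ and $1/R^3$ terms of ref.~\cite{CK} are therefore {\bf absent} from the exact potential.

For $\hat V$ the error in eq.~(\ref{pert}) is $O(\lambda^3)$ if $l=0$ and $O(\lambda^4)$ if $l\ge1$. After partial integration the first order term is $\int W_\lambda\,[\frac32{\cal R}_{nl}^2+\frac14r({\cal R}_{nl}^2)']\,r^2dr$. By dominated convergence, for fixed $n$ and $l$ and $\lambda\to0$,
\begin{equation}
\hat\Delta_{n0}=6J\lambda^2/n^3+o(\lambda^2)\ ,\qquad
\hat\Delta_{nl}=-\tfrac74K\lambda^3\av{r^{-4}}+o(\lambda^3)\quad(l\ge1)\ .
\end{equation}
The sign of the ground state shift in ref.~\cite{CK} is confirmed, but its order is $\lambda^2$ and not $\lambda$. For Born's value the leading term is below $5\cdot10^{-7}$ in magnitude, compared with $1.6\cdot10^{-4}$ found there.

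Finally, the integrated coupling strength of ref.~\cite{Mo} can be examined. It compares $\int V\,dR$ with $\int dR/R$. By eqs.~(\ref{glob}) and (\ref{main}),
\begin{equation}
\lim_{\Lambda\to\infty}\ \alpha\int_0^\Lambda|V|\,dR\ \Big/\int_1^\Lambda\frac{dR}R=\alpha\ .
\end{equation}
The agreement is exact, but it holds for every $\alpha$. Likewise the bounds (\ref{sBI}) and (\ref{pBI}) hold with Born's condition for every $\alpha\le1/112$, so they do not single out $1/137$. The value obtained in ref.~\cite{Mo} also depends on the input. With binding energies adjusted to the Coulomb values, eq.~(20) of that paper makes the radii proportional to $1/(\tilde m\alpha)$. A potential of this range and of depth proportional to $\tilde m\alpha^2$ has a radial integral proportional to $\alpha$.

\vspace{0.5cm}

In summary, the following has been shown: \\
1. For all Lagrangians with conditions 1--3 the exact potential of two opposite charges is finite, attractive and concave. Its first two corrections to Coulomb's law are given by eq.~(\ref{main}). \\
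2. The Coulomb spectrum follows for all $n$ and $l$, without assumed wave functions or a harmonic condition. The shifts are given by eqs.~(\ref{s}), (\ref{p}) and (\ref{d}). \\
3. In Born-Infeld theory with Born's parameter the relative deviation is below $6.5\cdot10^{-7}/n$ for $p-e^-$ and $1.7\cdot10^{-7}/n$ for $e^+-e^-$. \\
4. In this theory the test charge approximation gives the wrong sign of the shifts, and the approximation of ref.~\cite{CK} the wrong order.

The results have the following limits: \\
1. The constant $\alpha_{_{QED}}$ is not derived, and the Lagrangians differ from the third order one of ref.~\cite{Mo}. \\
2. The leading shifts are in closed form for $l\ge1$, but the s-state constant $J$ is only enclosed, and only for Born-Infeld theory. \\
3. Spin, retardation and field quantization are not included. Born's value of $a$ serves as a parameter free example and is not claimed to agree with precision spectroscopy.

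\end{document}
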